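# A short proof of the correspondence theorem for pre-ordered Banach algebra crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jeu and Messerschmidt proved that the positive non-degenerate bounded representations of a pre-ordered crossed product $(A\rtimes_\alpha G)^{\mathcal R}$ correspond to the positive non-degenerate $\mathcal R$-continuous covariant representations of $(A,G,\alpha)$. Their proof rests on the General Correspondence Theorem of Dirksen, de Jeu and Wortel. We give a short, self-contained proof of both correspondences. One estimate, read off from the definition of the convolution product, produces the covariant representation directly. The proof removes the hypothesis that the members of $\mathcal R$ are non-degenerate. It also removes the right approximate identity from the companion theorem on generalized Beurling algebras.

## 1. The theorem

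We use the setting of [1], with real scalars. Let $G$ be a locally compact Hausdorff group with a left Haar measure. Let $\alpha$ be a strongly continuous action of $G$ by bounded automorphisms of a Banach algebra $A$. **Throughout, $A$ has a left approximate identity $(u_i)$ with $\|u_i\|\le M$.** We write $\mathcal L(X)$ for the bounded operators on a Banach space $X$. A representation of an algebra on $X$ is *non-degenerate* if the ranges of its operators span a dense subspace.

The space $\mathcal C=C_c(G,A)$ is an algebra under
$$(f*g)(t)=\int_G f(s)\,\alpha_s(g(s^{-1}t))\,ds .$$
For $a\in A$, $s\in G$ and $g\in\mathcal C$, put
$$(ag)(t)=a\,g(t),\qquad (\tau_sg)(t)=\alpha_s(g(s^{-1}t)).$$

A *pair* $(\pi,U)$ on $X$ means a continuous covariant representation. Thus $\pi$ is a bounded representation of $A$, $U$ is a strongly continuous representation of $G$, and $U_s\pi(a)=\pi(\alpha_s(a))U_s$. The pair is non-degenerate if $\pi$ is. Its *integrated form* is
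$$(\pi\rtimes U)(f)x=\int_G\pi(f(s))U_sx\,ds\qquad(f\in\mathcal C,\ x\in X).$$

**The crossed product.** Let $\mathcal R$ be a non-empty class of pairs that is *uniformly bounded*. This means that all its members satisfy $\|\pi\|\le C$ and $\|U_s\|\le\nu(s)$, for one constant $C$ and one function $\nu$ that is bounded on compact sets. Put
$$\sigma(f)=\sup_{(\pi,U)\in\mathcal R}\|(\pi\rtimes U)(f)\|.$$
The crossed product $B=(A\rtimes_\alpha G)^{\mathcal R}$ is the completion of $\mathcal C/\ker\sigma$, and $q:\mathcal C\to B$ is the canonical map. A pair is *$\mathcal R$-continuous* if its integrated form is $\sigma$-bounded. The integrated form then induces a bounded representation $(\pi\rtimes U)^{\mathcal R}$ of $B$.

The *left centralizer algebra* $\mathcal M_l(B)$ consists of the $L\in\mathcal L(B)$ with $L(bc)=(Lb)c$ for all $b,c$. It contains the left multiplications $\lambda(b)$.

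**Order.** A cone is a convex cone containing $0$; it need not be proper. Suppose that $A$ has a closed cone $A_+$ with $A_+A_+\subseteq A_+$ and $\alpha_s(A_+)\subseteq A_+$ for all $s$. Put $\mathcal C_+=C_c(G,A_+)$ and $B_+=\overline{q(\mathcal C_+)}$. A linear map is *positive* if it maps cone into cone, and spaces of operators carry the cone of positive operators. A pair is positive if $\pi$ and all $U_s$ are positive.

**Theorem 1.** *Suppose that all $u_i\in A_+$, and let $X$ be a Banach space with a closed cone.*

*(a) The map $(\pi,U)\mapsto(\pi\rtimes U)^{\mathcal R}$ is a bijection from the positive non-degenerate $\mathcal R$-continuous pairs on $X$ onto the positive non-degenerate bounded representations of $B$ on $X$.*

*(b) The formulas $i_A(a)q(g)=q(ag)$ and $i_G(s)q(g)=q(\tau_sg)$ define elements of $\mathcal M_l(B)$. For each representation $T$ as in (a), there is a unique representation $\overline T$ of $\mathcal M_l(B)$ on $X$ with $\overline T\circ\lambda=T$. It is unital, bounded and positive. The inverse of the bijection in (a) is*
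$$T\mapsto(\overline T\circ i_A,\ \overline T\circ i_G).$$

This is the main theorem of de Jeu and Messerschmidt [1, Theorem 3.13], including both of its inversion formulas. They assume in addition that every member of $\mathcal R$ is non-degenerate. Taking $A_+=A$ and $X_+=X$ gives the unordered correspondence of [2, Theorem 8.1], in the form stated in [1, Theorem 2.22].

## 2. Earlier proofs and what is new

The only proof of the ordered theorem known to me is that of [1]. It invokes the unordered theorem and follows positivity through its proof, which has these stages.

1. Construct a bounded left approximate identity of $B$ [2, §4].
2. Extend non-degenerate representations of an algebra with such an approximate identity to its left centralizer algebra [4, Theorems 3.1 and 4.1].
3. Show that $(i_A,i_G)$ is a non-degenerate pair on $B$ whose integrated form induces $\lambda$ [2, §6 and Theorem 7.2]. Non-degeneracy of $\mathcal R$ is assumed here.
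4. Transport this pair through $\overline T$, prove that the result is an $\mathcal R$-continuous pair, and show that it integrates to $T$ [2, §§7–8].

This adapts the multiplier algebra method for $C^*$-algebras [6]. Delfín, Farsi and Packer [5] likewise use approximate identities and multiplier algebras for twisted isometric actions on algebras with a contractive two-sided approximate identity.

**The new proof replaces these four stages by one estimate, Lemma 3.** The proof of the bijection uses no approximate identity of $\mathcal C$ or $B$, no centralizers, no extension theorem and no representation on $B$. It treats all classes $\mathcal R$ at once, and $\mathcal R$-continuity needs no separate argument. Centralizers appear only because part (b) mentions them, and the same estimate constructs $\overline T$.

Some ingredients are classical. Defining a group action on the vectors $T(g)x$ by translating $g$ is standard for $L^1(G)$; see [7, §3.2] and [8, §2]. See [9] and [10, Chapter VIII] for the corresponding theory of twisted group algebras and bundles. Identity (4) below is also standard. The usual way to prove that the action is well defined and bounded is to construct an approximate identity for convolution and take strong limits of its translates. Here boundedness is instead read off from (4), the identity that also shows that the pair integrates to $T$. Bump functions and the $u_i$ still occur, but the existence proof uses them one after the other, and only to obtain an inequality.

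Section 5 deduces the Beurling algebra correspondence and the uniqueness theorem of [1]. No result of [1–4] is used in any proof below.

## 3. The estimate

We use two textbook facts. First, by the uniform boundedness principle, a strongly continuous representation of $G$ is norm bounded on compact sets, so its action is jointly continuous. Second, the integral of a continuous compactly supported Banach-space-valued function commutes with bounded linear maps and lies in every closed cone that contains the values of the function.

Directly from the definitions,
$$a(bg)=(ab)g,\qquad \tau_eg=g,\qquad \tau_s\tau_tg=\tau_{st}g,\qquad \tau_s(ag)=\alpha_s(a)\tau_sg. \tag{1}$$
If $\Phi=\pi\rtimes U$ for a pair $(\pi,U)$, then covariance and left invariance of Haar measure give
$$\pi(a)\Phi(g)=\Phi(ag),\qquad U_s\Phi(g)=\Phi(\tau_sg). \tag{2}$$

Let $V$ run through a neighbourhood base at $e$, directed by reverse inclusion. Choose $z_V\in C_c(G)$ non-negative, supported in $V$ and of integral $1$. Put $z_V^s(t)=z_V(s^{-1}t)$ and $(z\otimes a)(t)=z(t)a$. Every continuous Banach-space-valued function $F$ on $G$ satisfies
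$$F(s)=\lim_V\int_G z_V^s(t)F(t)\,dt. \tag{3}$$

Call a linear map $S$ from $\mathcal C$ to a Banach space *locally bounded* if for each compact $K\subseteq G$ there is a constant $c_K(S)$ such that
$$\|S(f)\|\le c_K(S)\int_G\|f(t)\|\,dt\qquad\text{whenever }\operatorname{supp}f\subseteq K.$$

**Lemma 2.** *Let $S$ be locally bounded and let $f,g\in\mathcal C$. Then $s\mapsto S(\tau_sg)$ and $(a,s)\mapsto S(a\tau_sg)$ are continuous, $S(u_ig)\to S(g)$, and*
$$S(f*g)=\int_G S\big(f(s)\,\tau_sg\big)\,ds. \tag{4}$$

*Proof.* Let $K\subseteq G$ be compact. Let $D$ be the Banach space of functions in $\mathcal C$ supported in the compact set $K\operatorname{supp}g$, with the supremum norm. The map $S$ is bounded on $D$, and multiplication $A\times D\to D$ is continuous. Since $(s,t)\mapsto\alpha_s(g(s^{-1}t))$ is continuous and $K\operatorname{supp}g$ is compact, $s\mapsto\tau_sg$ is continuous from $K$ to $D$. As $G$ is locally compact, the continuity assertions follow.

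If $K$ is a neighbourhood of $\operatorname{supp}f$, then $f*g=\int_G f(s)\,\tau_sg\,ds$ in $D$, as evaluation at each $t\in G$ shows. Applying $S$ gives (4).

Finally, $u_ig\to g$ uniformly, because $(u_i)$ is bounded and $g(G)$ is compact. The supports stay inside $\operatorname{supp}g$, so $S(u_ig)\to S(g)$. ∎

Only the case $S=\Phi$ of the next lemma is needed for the bijection.

**Lemma 3.** *Let $S,\Phi:\mathcal C\to\mathcal L(X)$ be linear maps, with $S$ locally bounded and $S(f*g)=S(f)\Phi(g)$ for all $f,g$. Let $x=\sum_{k=1}^n\Phi(g_k)x_k$, let $a\in A$, and let $K$ be a compact neighbourhood of $s\in G$. Then*
$$\Big\|\sum_kS(a\tau_sg_k)x_k\Big\|\le c_K(S)\|a\|\|x\|,\qquad
\Big\|\sum_kS(\tau_sg_k)x_k\Big\|\le Mc_K(S)\|x\|. \tag{5}$$

*Proof.* The function $F(t)=\sum_kS(a\tau_tg_k)x_k$ is continuous, and (4) gives
$$\int_G z_V^s(t)F(t)\,dt=\sum_kS\big((z_V^s\otimes a)*g_k\big)x_k=S(z_V^s\otimes a)x.$$
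Once $sV\subseteq K$, the right side has norm at most $c_K(S)\|a\|\|x\|$. By (3), so does $F(s)$. This is the first inequality. For the second, put $a=u_i$ and use $S(u_i\tau_sg_k)\to S(\tau_sg_k)$. ∎

## 4. Proof of the theorem

**Proposition 4.** *The map $(\pi,U)\mapsto\Phi=\pi\rtimes U$ is a bijection from the non-degenerate pairs on a Banach space $X$ onto the non-degenerate locally bounded representations of $\mathcal C$ on $X$. In the strong operator topology,*
$$\pi(a)=\lim_V\Phi(z_V\otimes a),\qquad U_s=\lim_{(V,i)}\Phi(z_V^s\otimes u_i). \tag{6}$$
*If all $u_i\in A_+$ and $X$ has a closed cone, then $(\pi,U)$ is positive if and only if $\Phi$ is.*

*Proof.* **From pairs to representations.** The integrated form $\Phi$ of any pair is locally bounded, with $c_K(\Phi)=\|\pi\|\sup_{s\in K}\|U_s\|$. It is multiplicative, because (4) and (2) give
$$\Phi(f*g)x=\int_G\pi(f(s))U_s\Phi(g)x\,ds=\Phi(f)\Phi(g)x.$$

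Now let the pair be non-degenerate. The bounded net $\pi(u_i)$ tends strongly to the identity, since it does so on every vector $\pi(a)x$. Moreover,
$$\Phi(z_V^s\otimes a)x=\pi(a)\int_G z_V^s(t)U_tx\,dt,$$
and the integral tends to $U_sx$ by (3). This proves (6), so $\Phi$ determines the pair. Also $\pi(a)x\in\overline{\Phi(\mathcal C)x}$, so $\Phi$ is non-degenerate.

**From representations to pairs.** Let $\Phi$ be a non-degenerate locally bounded representation. On the dense subspace $X_0=\operatorname{span}\Phi(\mathcal C)X$, define
$$\pi(a)\sum_k\Phi(g_k)x_k=\sum_k\Phi(ag_k)x_k,\qquad
U_s\sum_k\Phi(g_k)x_k=\sum_k\Phi(\tau_sg_k)x_k.$$
Apply (5) with $S=\Phi$, taking $s=e$ in the first inequality. Both right sides vanish when $\sum_k\Phi(g_k)x_k=0$, so the operators are well defined. By the same inequalities they extend to $X$, with
$$\|\pi(a)\|\le c_K(\Phi)\|a\|\ \text{ if }e\in\operatorname{int}K,\qquad
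\|U_s\|\le Mc_K(\Phi)\ \text{ if }s\in\operatorname{int}K. \tag{7}$$

By (1), $\pi$ and $U$ are representations that satisfy the covariance relation. For $x\in X_0$, the assertions of Lemma 2 now say that
$$s\mapsto U_sx\text{ is continuous},\qquad \pi(u_i)x\to x,\qquad \Phi(f)x=\int_G\pi(f(s))U_sx\,ds.$$
The first statement and (7) show that $U$ is strongly continuous on $X$. The second shows that $\pi$ is non-degenerate. The third gives $\Phi=\pi\rtimes U$.

**Order.** If the pair is positive, $f\in\mathcal C_+$ and $x\in X_+$, then the integrand defining $\Phi(f)x$ lies in $X_+$. Hence so does the integral. Conversely, if $\Phi$ is positive, then (6) expresses every $U_s$, and every $\pi(a)$ with $a\in A_+$, as a strong limit of positive operators. These limits are positive because $X_+$ is closed. ∎

**Proof of Theorem 1(a).** The map $T\mapsto T\circ q$ identifies the bounded representations of $B$ with the $\sigma$-bounded representations of $\mathcal C$. It preserves non-degeneracy and positivity in both directions, since $q(\mathcal C)$ is dense in $B$, $q(\mathcal C_+)$ is dense in $B_+$, and $X_+$ is closed.

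The map $q$ is locally bounded, with $c_K(q)=C\sup_K\nu$. So every $\sigma$-bounded representation is locally bounded. Under Proposition 4, the $\sigma$-bounded representations correspond, by definition, to the $\mathcal R$-continuous pairs. ∎

**Proof of Theorem 1(b).** Applying (2) to the members of $\mathcal R$ gives $\sigma(ag)\le C\|a\|\sigma(g)$ and $\sigma(\tau_sg)\le\nu(s)\sigma(g)$. Thus $i_A(a)$ and $i_G(s)$ are well-defined bounded operators on $B$. For the integrated form $\Phi$ of any $(\pi,U)\in\mathcal R$,
$$\Phi(\tau_s(f*g))=U_s\Phi(f)\Phi(g)=\Phi((\tau_sf)*g).$$
Hence $i_G(s)\in\mathcal M_l(B)$. In the same way, $i_A(a)\in\mathcal M_l(B)$.

Now let $T$ be as in (a) and let $L\in\mathcal M_l(B)$. Lemma 3 applies to $\Phi=T\circ q$ and $S=T\circ L\circ q$. Fix a compact neighbourhood $K$ of $e$. The second inequality of (5), with $s=e$, gives an operator $\overline T(L)\in\mathcal L(X)$ of norm at most $Mc_K(q)\|T\|\|L\|$ such that
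$$\overline T(L)T(b)=T(Lb). \tag{8}$$
This holds first for $b\in q(\mathcal C)$, and then for all $b\in B$ by continuity.

As $T$ is non-degenerate, (8) determines $\overline T(L)$. It follows that $\overline T$ is a unital bounded representation with $\overline T\circ\lambda=T$. Any representation with this last property satisfies (8), because $L\lambda(b)=\lambda(Lb)$. This proves uniqueness.

Comparing (8) with (2) shows that the pair corresponding to $T$ is $(\overline T\circ i_A,\overline T\circ i_G)$. Finally, (8) and the second formula of (6), with $s=e$, give the strong limit
$$\overline T(L)=\lim_{(V,i)}T\big(Lq(z_V\otimes u_i)\big).$$
This is the formula for $\overline T$ used in [1], and it shows that $\overline T$ is positive. ∎

## 5. Two consequences

In this section all $u_i$ lie in $A_+$, and all representation spaces have closed cones.

### Generalized Beurling algebras

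Suppose that $\alpha$ is uniformly bounded. Let $\omega:G\to[0,\infty)$ be a weight, that is, a non-zero submultiplicative Borel function. On each compact set, a weight is bounded above and away from zero [11, Lemma 1.3.3]. The algebra $L^1(G,A,\omega;\alpha)$ is the completion of $\mathcal C$ in the norm $\int_G\|f(s)\|\omega(s)\,ds$. Its cone is the closure of $\mathcal C_+$. Put $\kappa=\inf_V\sup_{t\in V}\omega(t)$.

The following is [1, Theorem 5.9], the ordered version of [3, Theorem 5.20], without the hypothesis that $A$ has a bounded right approximate identity.

**Corollary 5.** *Integration is a bijection from the positive non-degenerate pairs on $X$ satisfying $\|U_s\|\le C_U\,\omega(s)$ for some constant $C_U$ onto the positive non-degenerate bounded representations $T$ of $L^1(G,A,\omega;\alpha)$ on $X$. Its inverse is given by the strong limits*
$$\pi(a)=\lim_{(V,i)}T(z_V\otimes au_i),\qquad U_s=\lim_{(V,i)}T(z_V^s\otimes u_i).$$
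*Moreover,*
$$\|T\|\le C_U\|\pi\|,\qquad\|\pi\|\le\kappa\|T\|,\qquad\|U_s\|\le M\kappa\|T\|\,\omega(s).$$
*Here $M$ may be the bound of any left approximate identity of $A$, positive or not.*

*Proof.* The first bound is immediate from the integral, so each such pair gives a bounded representation. Conversely, the restriction of a bounded $T$ to $\mathcal C$ is locally bounded, with $c_K=\|T\|\sup_K\omega$. Restriction preserves non-degeneracy and positivity in both directions, so Proposition 4 applies.

For a compact neighbourhood $W$ of $e$ we have $\sup_{sW}\omega\le\omega(s)\sup_W\omega$. The other two bounds follow from (7) on taking $K=W$ and $K=sW$ and shrinking $W$. The proof of (7) did not use positivity of $(u_i)$, and the pair does not depend on the choice of $(u_i)$.

The limit formulas follow from (6) and $T(z_V\otimes au_i)=\pi(a)T(z_V\otimes u_i)$. ∎

### Uniqueness of the crossed product

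**Corollary 6.** *Let $\mathcal R$ consist of positive non-degenerate pairs. Let $E$ be a pre-ordered Banach algebra with closed cone for which $\lambda:E\to\mathcal M_l(E)$ is a bipositive topological embedding. Let $(k_A,k_G)$ be a positive non-degenerate $\mathcal R$-continuous pair on $E$ with values in $\mathcal M_l(E)$, and put $k=k_A\rtimes k_G$. Assume the following.*

*(i) The sets $k(\mathcal C)$ and $k(\mathcal C_+)$ are dense subsets of $\lambda(E)$ and $\lambda(E)\cap\mathcal M_l(E)_+$, respectively.*

*(ii) For every positive non-degenerate $\mathcal R$-continuous pair $(\pi,U)$, there is a non-degenerate bounded representation $\Theta$ of $E$ on the same space with*
$$\pi(a)\Theta(c)=\Theta(k_A(a)c),\qquad U_s\Theta(c)=\Theta(k_G(s)c)\qquad(c\in E).$$

*Then there is a unique topological algebra isomorphism $\psi:B\to E$ with $\psi\, i_A(a)=k_A(a)\psi$ and $\psi\, i_G(s)=k_G(s)\psi$ for all $a$ and $s$. It is bipositive.*

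This contains [1, Theorem 4.7]. The hypothesis $(\pi,U)=(\overline\Theta\circ k_A,\overline\Theta\circ k_G)$ made there implies (ii), as in (8).

*Proof.* The formula $\lambda(\psi(qf))=k(f)$ defines a bounded homomorphism $\psi:B\to E$ with dense range.

For each $f\in\mathcal C$, choose a member of $\mathcal R$ whose integrated form at $f$ has norm at least $\sigma(f)/2$. Let $(\pi,U)$ be the $\ell^1$-direct sum of these pairs, ordered coordinatewise. It is a positive non-degenerate $\mathcal R$-continuous pair; by the uniform bounds on $\mathcal R$, strong continuity and non-degeneracy can be checked on finitely supported vectors. Integrating (ii) gives
$$(\pi\rtimes U)(f)\Theta(c)=\Theta(k(f)c)=\Theta(\psi(qf))\Theta(c).$$
Hence $(\pi\rtimes U)(f)=\Theta(\psi(qf))$, and so $\sigma(f)\le2\|\Theta\|\|\psi(qf)\|$. Thus $\psi$ is a topological isomorphism. By (i), $\psi(B_+)=\overline{\psi q(\mathcal C_+)}=E_+$.

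By (2),
$$\lambda(\psi q(af))=k_A(a)k(f)=\lambda(k_A(a)\psi(qf)).$$
So $\psi\, i_A(a)=k_A(a)\psi$, and the same computation works for $G$.

If $\psi'$ is another such isomorphism, then (4) for $S=\psi'\circ q$ gives $\psi'(qf)\psi'(qg)=k(f)\psi'(qg)$. Therefore $\lambda(\psi'(qf))=k(f)$, and $\psi'=\psi$. ∎
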